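\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}

\begin{document}

\parindent 0pc
\parskip 6pt

\title[A short proof of the Hopf boundary lemma]{A short proof of the Hopf boundary lemma for singular quasilinear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Hopf type lemma of Esposito and Sciunzi for the equation $-\Delta_p u=u^{-\gamma}+f(u)$. One explicit family of barriers gives the exact boundary profile of the solution, and the profile of the gradient follows by interpolation. No limiting problem in the half space is needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the boundary behaviour of weak solutions to
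\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases} \displaystyle
-\Delta_p u =\frac{1}{u^\gamma} + f(u) & \text{in }\Omega  \\
u> 0 &  \text{in }\Omega  \\
u=0 &  \text{on }\partial \Omega.
\end{cases}
\end{equation}
Here $p>1$, $\gamma>1$, $N\geq1$, the domain $\Omega\subset\R^N$ is bounded and of class $C^{2}$, and $f$ is locally Lipschitz continuous in $[0,+\infty)$. The gradient of a solution is unbounded near $\partial\Omega$. A Hopf lemma for \eqref{P} must therefore be a statement on the derivatives at interior points close to the boundary.

Let $d(x):=\operatorname{dist}(x,\partial\Omega)$ and $I_\delta(\partial\Omega):=\{x\in\Omega : d(x)<\delta\}$. By \cite[Lemma 14.16]{GT} and its proof, there is $\delta_0>0$ such that $d$ is of class $C^2$ in the closure of $I_{\delta_0}(\partial\Omega)$, every $x\in I_{\delta_0}(\partial\Omega)$ has a unique nearest point $\hat x\in\partial\Omega$, and
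\[
\nabla d(x)=\eta(x):=\frac{x-\hat x}{|x-\hat x|}.
\]
We give a new proof of the following result of Esposito and Sciunzi \cite[Theorem 1.1]{ES}, stated there for $C^{2,\alpha}$ domains.

\begin{thm}\label{Hopf}
Let $u\in C^{1,\alpha}_{loc}(\Omega)\cap C(\overline\Omega)$ solve \eqref{P}. For every $\beta>0$ there is $\delta>0$ such that
\[
\partial_{\nu}u(x)>0
\]
for all $x\in I_\delta(\partial\Omega)$ and all unit vectors $\nu$ with $(\nu,\eta(x))\geq\beta$.
\end{thm}

Throughout the paper we set
\begin{equation}\label{const}
m:=\gamma+p-1,\qquad \theta:=\frac pm\in(0,1),\qquad
M:=\big[(p-1)(1-\theta)\theta^{p-1}\big]^{-1/m}.
\end{equation}
What we actually show is that
\begin{equation}\label{limits}
\frac{u}{d^{\theta}}\longrightarrow M
\qquad\text{and}\qquad
d^{1-\theta}\nabla u-\theta M\eta\longrightarrow0
\qquad\text{uniformly as } d\to0.
\end{equation}

The proof in \cite{ES} (see \cite{CES} for $p=2$) starts from the bounds $c\,d^\theta\leq u\leq C d^\theta$, which are obtained from the first eigenfunction as in \cite{LM}. A blow-up at the boundary then produces a solution to
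\begin{equation}\tag{$\mathcal P_1$}\label{P1}
-\Delta_p u=\frac1{u^\gamma}\quad\text{and}\quad
c\,x_N^\theta\leq u\leq C x_N^\theta
\qquad\text{in }\R^N_+:=\{x_N>0\},
\end{equation}
with $0<c\leq C$. Since $c$ and $C$ may differ, these solutions have to be classified, and most of the work lies there. One-dimensional symmetry is proved by weighted energy estimates and an iteration, separately for $p<2$ and for $p\geq2$, and a second iteration gives uniqueness for the resulting ODE. The later proofs known to us keep this scheme. In particular, Le \cite[Theorem 1]{Le} obtained the limits \eqref{limits} in $C^2$ domains, also in the presence of a gradient term, by appealing to the classification in \cite{ES}. The same classification is used in \cite{MMS} to get monotonicity near a flat boundary.

We prove the first limit in \eqref{limits} directly, by comparing $u$ with
\begin{equation}\label{barrier}
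\Psi:=a\,(1+Kd)^s\,Md^\theta .
\end{equation}
For small $|s|$, the derivatives of the factor $(1+Kd)^s$ cause an error in the equation which is small \emph{uniformly in $K$}. We are thus free to choose $K$ so as to order $u$ and $\Psi$ on the inner boundary of $I_\delta(\partial\Omega)$, while the leading coefficient $aM$ stays as close to $M$ as we wish. Once the exact profile of $u$ is known there is nothing to classify, and the second limit follows by interpolation. The only result on elliptic equations that we quote for this is the interior $C^{1,\alpha}$ estimate of \cite{DB,T}, which the earlier proofs use too.

The plan of finding the exact profile first and the gradient afterwards is not ours. It is classical for boundary blow-up solutions of semilinear equations \cite{BM}, and it is followed in \cite{Le}, together with a Liouville theorem, in the borderline case $\gamma=1$. For $p=2$ the exact profile of $u$ has long been known, see e.g. \cite{BGP,ACP}. Our contribution is to observe that the barriers \eqref{barrier} carry out this plan in a few lines for all $p>1$ and $\gamma>1$.

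The classification \cite[Theorem 1.2]{ES} plays no role in our argument. Since it also has a very short proof by comparison, we include it.

\begin{thm}\label{class}
The only weak solution $u\in C^1(\R^N_+)$ to \eqref{P1} is $u=Mx_N^\theta$.
\end{thm}

The proofs are arranged as follows.
\begin{itemize}
\item[-] In Section \ref{sec2} we use the barriers \eqref{barrier} to get the first limit in \eqref{limits}.
\item[-] In Section \ref{sec3} we deduce the second limit. This completes the proof of Theorem \ref{Hopf}, and the rest of the paper is not needed for it.
\item[-] In Section \ref{sec4} we prove Theorem \ref{class}.
\item[-] In the Appendix we show that even the estimate of \cite{DB,T} can be avoided, by the doubling of variables of Ishii and Lions \cite{IL}.
\end{itemize}

\section{Comparison, barriers and the boundary profile of the solution}\label{sec2}

Equations and inequalities are always meant in the following sense.

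\begin{defn}
Let $D\subset\R^N$ be open, $v\in C^1(D)$ and $g\in C(D)$. We write $-\Delta_p v\leq g$ in $D$ if
\[
\int_D|\nabla v|^{p-2}(\nabla v,\nabla\varphi)\,dx\leq\int_D g\varphi\,dx
\qquad\forall\,\varphi\in C^\infty_c(D),\ \varphi\geq0,
\]
and similarly for $\geq$ and $=$.
\end{defn}

By mollification, $\varphi$ may be any nonnegative Lipschitz function with compact support in $D$. The next comparison principle is well known (cf. \cite[Lemma 3.1]{ES}), and we recall its proof.

\begin{lem}\label{comp}
Let $D$ be a bounded open set, let $a>0$, and let $v,w\in C^1(D)\cap C(\overline D)$ be positive in $D$, with
\[
-\Delta_p v\leq a\,v^{-\gamma}\quad\text{and}\quad -\Delta_p w\geq a\,w^{-\gamma}\quad\text{in }D .
\]
If $v\leq w$ on $\partial D$, then $v\leq w$ in $D$.
\end{lem}

\begin{proof}
For $\tau>0$ the function $\varphi:=(v-w-\tau)^+$ is Lipschitz and has compact support in $D$. Since the map $\xi\mapsto|\xi|^{p-2}\xi$ is monotone,
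\[
0\leq\int_D\big(|\nabla v|^{p-2}\nabla v-|\nabla w|^{p-2}\nabla w,\nabla\varphi\big)\,dx
\leq a\int_D(v^{-\gamma}-w^{-\gamma})\varphi\,dx .
\]
The last integrand is negative wherever $\varphi>0$. Hence $\varphi\equiv0$ for every $\tau>0$.
\end{proof}

Since $u$ vanishes continuously on $\partial\Omega$ and $f$ is bounded near zero, we have
\begin{equation}\label{h}
-\Delta_p u=h\,u^{-\gamma},\qquad\text{where } h:=1+u^\gamma f(u)\to1 \text{ uniformly as } d\to0 .
\end{equation}
Nothing else about $f$ is used in this section or in the next one.

\begin{prop}\label{profile}
Let $u$ be as in Theorem \ref{Hopf}. Then $u/d^\theta\to M$ uniformly as $d\to0$.
\end{prop}

\begin{proof}
For $a,K>0$ and $|s|\leq\theta/2$ set
\[
k(t):=a(1+Kt)^s,\qquad \psi(t):=k(t)Mt^\theta,\qquad
b(t):=\frac{t\psi'(t)}{\psi(t)}=\theta+s\,\frac{Kt}{1+Kt}.
\]
For all $t>0$, whatever $K$ is, we have
\begin{equation}\label{slow}
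|b-\theta|\leq|s|\qquad\text{and}\qquad |tb'|=|s|\frac{Kt}{(1+Kt)^2}\leq|s| .
\end{equation}
Moreover $\psi'=b\psi/t>0$, $\psi''=(b^2-b+tb')\psi/t^2$ and $\psi^m=k^mM^mt^p$. Let $\Psi:=\psi(d)$. Since $|\nabla d|=1$, in $I_{\delta_0}(\partial\Omega)$ we get, with $t=d(x)$,
\[
-\Delta_p\Psi=-(\psi')^{p-2}\big[(p-1)\psi''+\psi'\Delta d\big]=k^m\,Q\,\Psi^{-\gamma},
\]
where
\[
Q:=M^m\,b^{p-2}\big[(p-1)(b-b^2-tb')-b\,t\Delta d\big].
\]
For $b>0$ this is a smooth function of the three quantities $(b,tb',t\Delta d)$, and by \eqref{const} it equals $1$ at $(\theta,0,0)$. As $\Delta d$ is bounded, \eqref{slow} gives, for $\delta<\delta_0$,
\begin{equation}\label{Q}
|Q-1|\leq C(|s|+\delta)\quad\text{in }I_\delta(\partial\Omega),
\qquad\text{with } C=C(p,\gamma,\Omega).
\end{equation}

\emph{Upper bound.} Fix $a>1$, and recall that $m>1$. By \eqref{h} and \eqref{Q} we can fix $s>0$ and $\delta>0$ so small that $h\leq a\leq a^mQ$ in $I_\delta(\partial\Omega)$ for every $K$. Since $k\geq a$, it follows that
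\[
-\Delta_p u\leq a\,u^{-\gamma}\quad\text{and}\quad-\Delta_p\Psi\geq a\,\Psi^{-\gamma}\qquad\text{in }I_\delta(\partial\Omega).
\]
Now choose $K$ so large that $\psi(\delta)\geq\max u$. Both $u$ and $\Psi$ vanish on $\partial\Omega$, so Lemma \ref{comp} yields $u\leq\Psi$ in $I_\delta(\partial\Omega)$. Hence $\limsup_{d\to0}u/d^\theta\leq aM$.

\emph{Lower bound.} Fix $0<a<1$, and then $s<0$ and $\delta>0$ so close to zero that $a^mQ\leq a\leq h$ in $I_\delta(\partial\Omega)$ for every $K$. Now $0<k\leq a$, and the two differential inequalities above are reversed. Since $\psi(\delta)\to0$ as $K\to+\infty$, we can choose $K$ with $\psi(\delta)\leq\min_{\{d=\delta\}}u$. Lemma \ref{comp} yields $\Psi\leq u$ in $I_\delta(\partial\Omega)$. Hence $\liminf_{d\to0}u/d^\theta\geq aM$.

We conclude by letting $a\to1$ in the two bounds.
\end{proof}

\section{The boundary profile of the gradient and proof of Theorem \ref{Hopf}}\label{sec3}

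Let $B_R$ be the ball of radius $R$ centred at the origin. We use the interior estimate of DiBenedetto and Tolksdorf in the following form. (The case $N=1$ follows from the case $N=2$ by adding a dummy variable.)

\begin{thm}[\cite{DB,T}]\label{reg}
Let $-\Delta_p w=g$ in $B_{1/2}$, with $|w|\leq\Lambda$ and $|g|\leq\Lambda$. Then $\|w\|_{C^{1,\kappa}(B_{1/4})}\leq C$, where $\kappa\in(0,1)$ and $C$ depend only on $N$, $p$ and $\Lambda$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Hopf}]
Let $x\in\Omega$ with $r:=d(x)$ small. Below, constants do not depend on $x$, and $o(1)$ denotes a quantity that tends to zero uniformly as $r\to0$. For $y\in B_{1/2}$ set
\[
w(y):=r^{-\theta}u(x+ry),\qquad z(y):=w(y)-M\big(1+(\eta(x),y)\big)^\theta .
\]
By Taylor's formula, $d(x+ry)=r\big(1+(\eta(x),y)+O(r)\big)$. Therefore Proposition \ref{profile} gives
\[
\sup_{B_{1/2}}|z|=o(1).
\]
In particular $w$ lies between two positive constants. Since $p-\theta(p-1)=\theta\gamma$, by \eqref{h} we have $-\Delta_pw=h(x+ry)\,w^{-\gamma}$, and the right hand side is bounded. By Theorem \ref{reg} the function $w$, and hence $z$, is bounded in $C^{1,\kappa}(B_{1/4})$. For every unit vector $e$ and every $t\in(0,1/4)$, the mean value theorem now gives
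\[
|\partial_e z(0)|\leq\frac{|z(te)-z(0)|}{t}+Ct^\kappa\leq\frac{o(1)}{t}+Ct^\kappa .
\]
Letting first $r\to0$ and then $t\to0$, we obtain
\begin{equation}\label{grad}
d(x)^{1-\theta}\nabla u(x)-\theta M\eta(x)=\nabla z(0)=o(1).
\end{equation}
Given $\beta>0$, choose $\delta$ so that this vector has length at most $\theta M\beta/2$ in $I_\delta(\partial\Omega)$. If $x\in I_\delta(\partial\Omega)$, $|\nu|=1$ and $(\nu,\eta(x))\geq\beta$, then
\[
\partial_\nu u(x)\geq\tfrac12\,\theta M\beta\,d(x)^{\theta-1}>0 .\qedhere
\]
\end{proof}

\section{The half space: proof of Theorem \ref{class}}\label{sec4}

By \eqref{const}, the function $U(x):=Mx_N^\theta$ solves $-\Delta_pU=U^{-\gamma}$. Because of the scale invariance of \eqref{P1}, it is enough to compare $u$ with $U$ in one ball.

\begin{proof}[Proof of Theorem \ref{class}]
Let $L:=\sup u/U<+\infty$ and suppose that $L>1$. In the ball $B:=\{|y-e_N|<1/2\}$ consider
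\[
\Psi(y):=\big(L-\sigma+4\sigma|y-e_N|^2\big)U(y),
\]
which equals $LU$ on $\partial B$. As $\sigma\to0$ we have $\Psi\to LU$ in $C^2(\overline B)$. Since $\nabla U\neq0$, it follows that $-\Psi^\gamma\Delta_p\Psi\to L^m>1$ uniformly in $B$. Fix $\sigma\in(0,L)$ such that $-\Delta_p\Psi\geq\Psi^{-\gamma}$ in $B$.

For any $x=(x',x_N)\in\R^N_+$, the function $v(y):=x_N^{-\theta}u\big((x',0)+x_Ny\big)$ solves \eqref{P1} and satisfies $v\leq LU$. By Lemma \ref{comp} we have $v\leq\Psi$ in $B$, so that
\[
\frac{u(x)}{U(x)}=\frac{v(e_N)}{U(e_N)}\leq L-\sigma .
\]
As $\sigma$ does not depend on $x$, this contradicts the definition of $L$. Hence $u\leq U$. If $\ell:=\inf u/U>0$ were less than $1$, the subsolution $(\ell+\sigma-4\sigma|y-e_N|^2)U$ would give $u/U\geq\ell+\sigma$ in the same way. Hence $u=U$.
\end{proof}

\section*{Appendix}

We show here how to pass from Proposition \ref{profile} to the second limit in \eqref{limits} without Theorem \ref{reg}. The argument is longer than that of Section \ref{sec3}, but it uses no estimate for degenerate equations. The concave penalization is the one of the Ishii--Lions method \cite{IL}.

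We need the classical fact that $u$ is of class $C^2$ near any point where $\nabla u\neq0$. Indeed, in a small ball around such a point the difference quotients $v$ of $u$ solve linear equations $-\operatorname{div}(A\nabla v)=g$. The matrices $A$ are uniformly elliptic and bounded in $C^{0,\alpha}$, because $u\in C^{1,\alpha}_{loc}$. The functions $v$ and $g$ are uniformly bounded, because $u$ and $u^{-\gamma}+f(u)$ are locally Lipschitz. The linear Schauder estimate \cite[Theorem 8.32]{GT} bounds the $C^{1,\alpha}$ norm of $v$ in a smaller ball by $C(\sup|v|+\sup|g|)$, whence $u\in C^{2,\alpha}$ there.

\begin{proof}[Second proof of the limit for the gradient in \eqref{limits}]
Let $x_0\in\Omega$ with $r:=d(x_0)$ small, and let $x_*:=x_0/r$. In $\Omega/r$ we set
\[
\rho(x):=\frac{d(rx)}{r},\qquad w(x):=r^{-\theta}u(rx),\qquad W:=M\rho^\theta,\qquad z:=w-W .
\]
On the compact set $S:=\{1/2\leq\rho\leq2\}$, Proposition \ref{profile}, \eqref{h} and the regularity of $d$ give
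\[
\sup_S|z|=o(1),\qquad|\Delta_pw|\leq C,\qquad 2c\leq|\nabla W|\leq C,\qquad|D^2W|\leq C,
\]
with $c,C>0$ independent of $x_0$. Fix $\varepsilon\in(0,c)$ and let $\omega(t):=\varepsilon\int_0^t\exp(-\sqrt\tau)\,d\tau$. Then $0<\omega'\leq\varepsilon$, $\omega''<0$, and $\omega''(t)\to-\infty$ as $t\to0$. We claim that, for $r$ small,
\[
\Phi(x,y):=z(x)-z(y)-\omega(|x-y|)-\big(w(y)-w(x_*)\big)^2\leq0\qquad\text{in }S\times S .
\]
With $y=x_*$ the claim gives $|\nabla z(x_*)|\leq\varepsilon$. This is the assertion, because $\nabla z(x_*)=r^{1-\theta}\nabla u(x_0)-\theta M\eta(x_0)$.

Suppose that the claim fails along a sequence of points $x_0$ with $r\to0$, and let $(x,y)$ be a point of positive maximum of $\Phi$. Then $t:=|x-y|>0$ and
\[
\omega(t)+\big(w(y)-w(x_*)\big)^2\leq2\sup_S|z|\to0 .
\]
Hence $t\to0$, $\rho(y)\to1$ and $\mu:=1+2(w(y)-w(x_*))\to1$. In particular, the segment $[x,y]$ eventually lies in the interior of $S$. With $e:=(x-y)/t$, the first order conditions read
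\[
\nabla w(x)=\nabla W(x)+\omega'(t)e,\qquad \mu\nabla w(y)=\nabla W(y)+\omega'(t)e .
\]
The two right hand sides have length between $c$ and $C+c$, and they differ by at most $Ct$. Thus $w$ is of class $C^2$ near $x$ and near $y$, and $n:=\nabla w/|\nabla w|$ satisfies $|n(x)-n(y)|=O(t)$. Let $\lambda:=\min\{1,p-1\}$. Let $P:=n\otimes n$ if $p\geq2$, and $P:=I-n\otimes n$ if $p<2$. Completing $e_1:=e$ to an orthonormal basis, at both points we have
\[
\lambda\Delta w+|p-2|\sum_{i=1}^N(D^2w\,Pe_i,Pe_i)=|\nabla w|^{2-p}\Delta_pw=O(1).
\]
Setting $H(\xi,\zeta):=(D^2w(x)\xi,\xi)-\mu(D^2w(y)\zeta,\zeta)$, we deduce that
\[
E:=\lambda H(e,-e)+\lambda\sum_{i=2}^NH(e_i,e_i)+|p-2|\sum_{i=1}^NH\big(P(x)e_i,P(y)e_i\big)=O(1).
\]
On the other hand, $\tau\mapsto\Phi(x+\tau\xi,y+\tau\zeta)$ has a nonpositive second derivative at $\tau=0$. The terms containing $D^2W$ and $(\nabla w(y),\zeta)^2$ are bounded for $|\xi|,|\zeta|\leq1$, so that
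\[
H(\xi,\zeta)\leq\omega''(t)(e,\xi-\zeta)^2+\frac{\omega'(t)}{t}\Big(|\xi-\zeta|^2-(e,\xi-\zeta)^2\Big)+O(1).
\]
In particular $H(e,-e)\leq4\omega''(t)+O(1)$. All the other terms of $E$ are bounded above, since $|P(x)-P(y)|=O(t)$. Hence $E\leq4\lambda\omega''(t)+O(1)\to-\infty$, a contradiction.
\end{proof}

\end{document}
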